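\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\rk}{rk}

\title{Geometrically finite projective reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
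We show that the convex core of a strongly irreducible reflection group \emph{\`a la Vinberg} has finite volume, unless the fixed space of a standard subgroup of negative type is spanned by the polars of another one, in which case the volume is infinite. We also determine which of these groups preserve a strictly convex domain, a domain with $C^1$ boundary, or a domain with both properties; the last class consists of the relatively Anosov ones. This answers in full questions that Marquis raised and solved for $2$-perfect polytopes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with two features of reflection groups \emph{\`a la Vinberg}: the volume of their convex core, and the regularity of the convex domains that they preserve. Let $V$ be a real vector space of dimension $d+1\geq2$. A \emph{Coxeter polytope} is a polytope $P\subset\P(V)$ with a reflection $\sigma_s=\Id-\alpha_s\otimes v_s$ along each facet $s\in S$, subject to conditions on the \emph{Cartan matrix} $A=(\alpha_s(v_t))_{s,t\in S}$ found in \cite{Vin71}. These reflections generate a discrete group $\Gamma_P$, and the translates of $P$ tile a convex open set $\Omega_P$, the \emph{Vinberg domain}.

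We suppose throughout that $\Gamma_P$ is strongly irreducible. Then $\Omega_P$ is properly convex, so it carries a Hilbert metric and a volume. The \emph{convex core} is the quotient of $\Omega_P\cap\Conv(\Lambda_P)$ by $\Gamma_P$, where $\Lambda_P$ is the proximal limit set. Following \cite{Mar17}, we call $\Gamma_P$ \emph{geometrically finite} if its convex core has finite volume. (Other definitions are compared, for strictly convex domains with $C^1$ boundary, in \cite{CM14,BM26}.)

In the introduction of \cite{Mar17}, Marquis listed the basic questions about such a group. When is its action of finite covolume, convex cocompact, or geometrically finite? What is its Zariski closure? When is $\Omega_P$ the largest, the smallest, or the only invariant properly convex domain? When is $\Omega_P$, or some other invariant domain, strictly convex or of class $C^1$? He gave answers when $P$ is \emph{$2$-perfect}, that is, when $P$ meets $\partial\Omega_P$ only at vertices. In particular, he proved that $\Gamma_P$ is then always geometrically finite.

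This hypothesis has since been removed from most of the list. Convex cocompactness and maximality were settled in \cite{DGKLM25}, and Zariski closures in \cite{ADLM25}. Finite covolume, minimality and uniqueness were settled by Fl\'echelles and Hwang \cite{FH26}. We treat the remaining questions, starting with geometric finiteness. The terminology is recalled in Section~\ref{sec:vinberg}.

\begin{thm}[see Theorem \ref{thm:volume}]\label{thm:A}
Let $P$ be a Coxeter polytope such that $\Gamma_P$ is strongly irreducible. Then $\Gamma_P$ is geometrically finite if and only if there is no pair of orthogonal subsets $T,T'\subset S$, both of negative type, such that
\begin{equation}\label{eq:split}
\bigcap_{s\in T}\ker\alpha_s=\Span(v_s)_{s\in T'}.
\end{equation}
\end{thm}

\begin{rmk}
Condition \eqref{eq:split} says that the rank of the rows of $A$ indexed by $T$ and the rank of its columns indexed by $T'$ add up to $\rk A$. If $P$ is a simplex, this would force $S=T\sqcup T'$, contradicting irreducibility. Hence simplices always give geometrically finite groups, however far they are from being $2$-perfect. Infinite volume does occur, and it is not determined by the Coxeter group (Example~\ref{ex:volume}).
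\end{rmk}

We turn to invariant domains. Marquis showed that $\Gamma_P$ preserves a strictly convex domain if and only if it preserves one with $C^1$ boundary, and characterized when this happens, for $2$-perfect polytopes whose loxodromic vertices are simple \cite[Thm.~G]{Mar17}. The convex cocompact case is covered by \cite{DGK24,DGKLM25}.

To state the general answer, let $U\subset S$ be irreducible of zero type. The matrix $A_U$ has positive right and left null vectors $\lambda$ and $\mu$, unique up to scale. They define a vector $\delta_U=\sum_{s\in U}\lambda_sv_s$ and a linear form $\ell_U=-\sum_{s\in U}\mu_s\alpha_s$. Consider the following conditions.
\begin{itemize}
\item[(H1)] No subset of $S$ of type $\tilde A_k$ with $k\geq2$ is of negative type.
\item[(H2)] If $U,U'\subset S$ are irreducible, non-spherical and orthogonal, then both are of zero type.
\item[(H3)] If $U,U'\subset S$ are irreducible, of zero type and orthogonal, then $\delta_U$ and $\delta_{U'}$ are proportional.
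\item[(H3$^*$)] For all such $U,U'$, the forms $\ell_U$ and $\ell_{U'}$ are proportional.
\end{itemize}

\begin{thm}\label{thm:B}
Let $P$ be a Coxeter polytope such that $\Gamma_P$ is strongly irreducible. Then $\Gamma_P$ preserves a properly convex domain that is
\begin{enumerate}[(i)]
\item strictly convex if and only if \textup{(H1)}, \textup{(H2)} and \textup{(H3)} hold;
\item of class $C^1$ if and only if \textup{(H1)}, \textup{(H2)} and \textup{(H3$^*$)} hold;
\item strictly convex and of class $C^1$ if and only if all four conditions hold.
\end{enumerate}
\end{thm}

Unlike in the cases known before, (i) and (ii) are not equivalent (Example~\ref{ex:regular}). Theorem~\ref{thm:B} also identifies the strongly irreducible reflection groups that are relatively $P_1$-Anosov (Corollary~\ref{cor:anosov}), where \cite{DGKLM25} had identified the $P_1$-Anosov ones. The question about $\Omega_P$ itself reduces quickly to \cite{FH26} and \cite{Mar17} (Corollary~\ref{cor:vinberg}).

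Our starting point is the mechanism of \cite{FH26}. Along a face of negative type, $\Omega_P$ sits inside a join, and a dilation of this join gives $P$ infinite volume \cite[Lm.~5.1]{FH26}. Moreover, a Perron--Frobenius form shows that the convex hull of the polars meets such a face only within the convex hull of the orthogonal polars \cite[Lm.~7.3]{FH26}. We apply both ideas to the smaller polytope that is a fundamental domain for the convex core. The main new point is that the dilation is the \emph{only} source of infinite volume: every face to which it does not apply improves the volume estimate by a power, and these improvements can be combined along flags. The same Perron--Frobenius forms locate the cusps in Theorem~\ref{thm:B}.

Several other ingredients are borrowed. The smaller polytope comes from \cite{DGKLM25}, and goes back to the imaginary cone of \cite{Kac90,Dye19}. Hilbert volumes are cut along flags in \cite{VW21}. Extracting a triangle from a boundary segment is an argument of Benz\'ecri and Benoist \cite{Bzc60,Ben04}, used in the convex cocompact setting in \cite{DGK18,DGK24}, where one also finds the idea of thickening the convex core into a regular domain. The construction of regular domains for groups already known to be relatively Anosov is, to our knowledge, the subject of work of Fl\'echelles, Islam and Zhu cited in \cite{FH26}; we do not use it.

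\subsection*{Organization of the paper}
Sections~\ref{sec:convex} and~\ref{sec:vinberg} collect background on convex projective geometry and Vinberg theory, and Section~\ref{sec:lemmas} contains three lemmas used throughout. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:volume} and~\ref{sec:regular}. Section~\ref{sec:conseq} gives consequences and examples.

\section{Convex projective geometry}\label{sec:convex}

The letters $c$ and $M$ denote positive constants whose value may change from line to line. We write $f\lesssim g$ for $f\leq Mg$, and $f\asymp g$ if also $g\lesssim f$.

\subsection{Cones}
Let $C\subset V$ be a non-empty open convex cone whose closure contains no line, so that $\Omega=\P(C)$ is a properly convex domain. Let $C^*$ be the cone of linear forms that are non-negative on $C$. A non-zero element of $C^*$ is positive on $C$, and every point of $\partial C$ is killed by one.

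The domain is \emph{strictly convex} if $\partial\Omega$ contains no non-trivial segment. It is \emph{of class $C^1$} if each point of $\partial\Omega$ has a unique supporting hyperplane; equivalently, if the dual domain is strictly convex.

Write $x\preceq y$ when $y-x\in\Cb$. If $x,y\in C$ satisfy $M^{-1}x\preceq y\preceq Mx$, then the Hilbert distance between $[x]$ and $[y]$ is at most $\log M$. Order intervals are bounded, and they have non-empty interior when their endpoints differ by an element of $C$. Therefore
\begin{equation}\label{eq:norm}
\|\gamma x\|\asymp\|\gamma\|
\end{equation}
uniformly for $x$ in a compact subset of $C$ and $\gamma$ a linear map preserving $C$.

\subsection{The Hilbert volume}
Fix a linear form $\xi$ that is positive on $\Cb\smallsetminus\{0\}$, and view $\Omega$ in the affine chart $\{\xi=1\}$. We use the Busemann volume, whose density at $x$ is inversely proportional to the Lebesgue measure of the unit ball of the Hilbert Finsler norm at $x$. Set
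\[ I(x)=\{y\in V\mid x+y\in\Cb\text{ and }x-y\in\Cb\}. \]
This set is convex and symmetric, and it is bounded uniformly for $x\in\Omega$.

\begin{lem}\label{lem:density}
The density of the volume at $x\in\Omega$ is $\asymp1/\Leb I(x)$.
\end{lem}
\begin{proof}
Let $B=I(x)\cap\ker\xi$. The Finsler norm of $y\in\ker\xi$ is $\frac12(1/t_++1/t_-)$, where $x\pm t_\pm y\in\partial\Omega$. So its unit ball lies between $B$ and $2B$. If $y\in I(x)$ and $t=\xi(y)$, then $|t|\leq1$ and
\[ x\pm\tfrac12(y-tx)=\tfrac12(x\pm y)+\tfrac12(1\mp t)x\in\Cb. \]
Hence $I(x)\subset[-1,1]x+2B$. By convexity, $I(x)$ contains $\frac12([-1,1]x+B)$.
\end{proof}

\subsection{The characteristic function}
Let $\varphi(x)=\int_{C^*}e^{-\eta(x)}\,d\eta$ for $x\in C$.

\begin{fact}[{\cite[Ch.~I]{Vin63}}]
The function $\varphi$ is smooth, strictly convex, homogeneous of degree $-(d+1)$, and tends to $+\infty$ at $\partial C$. It is invariant under the linear maps of determinant $\pm1$ that preserve $C$.
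\end{fact}

Thus $G=\varphi^{-1/(d+1)}$ is homogeneous of degree $1$ and tends to $0$ at $\partial C$. Applying strict convexity to two points of $\{G=1\}$ gives
\begin{equation}\label{eq:G1}
G(x+y)>G(x)+G(y)\quad\text{for non-proportional }x,y\in C.
\end{equation}
Dominated convergence gives
\begin{equation}\label{eq:G2}
\lim_{t\to+\infty}G(x+ty)=+\infty\quad\text{for }x\in C\text{ and }y\in\Cb\smallsetminus\{0\}.
\end{equation}

\section{Vinberg theory}\label{sec:vinberg}

\subsection{Coxeter polytopes}
A \emph{Cartan matrix} on a finite set $S$ has diagonal entries $2$ and non-positive off-diagonal entries. For $s\neq t$, one requires that $A_{st}=0$ if and only if $A_{ts}=0$, and that $A_{st}A_{ts}$ be either $4\cos^2(\pi/m_{st})$ for an integer $m_{st}\geq2$, or at least $4$, in which case $m_{st}=\infty$. The $m_{st}$ define a Coxeter group $W$.

A Coxeter polytope $P$ is given by pairs $(\alpha_s,v_s)\in V^*\times V$ such that $A=(\alpha_s(v_t))$ is a Cartan matrix and the cone $\Delta=\bigcap_s\{\alpha_s\leq0\}$ has non-empty interior and contains no line. Then $P=\P(\Delta)$, and the $v_s$ are its \emph{polars}.

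For $T\subset S$, we write $A_T$ for the principal submatrix, $W_T$ for the subgroup generated by $T$, and
\[ V_T=\Span(v_s)_{s\in T},\qquad V^T=\bigcap_{s\in T}\ker\alpha_s,\qquad T^\perp=\{r\in S\mid A_{rs}=0\ \forall s\in T\}. \]
Two subsets $T,T'$ are \emph{orthogonal} if $T'\subset T^\perp$; then $V_{T'}\subset V^T$. The \emph{components} of $T$ are the connected components of the graph on $T$ whose edges are the pairs with $A_{st}<0$. We call $T$ \emph{irreducible} if it has exactly one component, and \emph{spherical} if $W_T$ is finite. For $x\in\Delta$, let $S_x=\{s\mid\alpha_s(x)=0\}$. From now on $\Gamma=\Gamma_P$, and $C$ is the interior of $\Gamma\Delta$, so that $\Omega_P=\P(C)$.

\begin{fact}[{\cite[Thm.~1 \& 2]{Vin71}}]\label{fact:vinberg}
The group $\Gamma$ is discrete and isomorphic to $W$, and $C$ is a convex cone on which the tiling by the translates of $\Delta$ is locally finite. Moreover:
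\begin{enumerate}[(i)]
\item Each orbit meets $\Delta$ at most once. A point $x\in\Delta$ has stabilizer $W_{S_x}$, and lies in $C$ if and only if $S_x$ is spherical.
\item If $x\in\Delta$ and $\tau\in W_T$, then $\tau x-x$ is a non-negative combination of the $v_s$, $s\in T$.
\end{enumerate}
\end{fact}

Part (ii) is the usual observation that, along a reduced word, each reflection adds a non-negative multiple of its polar; compare \cite[Prop.~3.12]{Kac90}.

\subsection{Types}
Let $U\subset S$ be irreducible. By the Perron--Frobenius theorem, $A_U$ has a simple real eigenvalue with positive right and left eigenvectors $\lambda$ and $\mu$. One says that $U$ is of \emph{positive}, \emph{zero} or \emph{negative type} according to its sign. A non-empty subset has a given type if all its components do. Pairing with $\mu$ shows the following, for a vector $t$ with positive entries:
\begin{itemize}
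\item if $A_Ut\leq0$, then $U$ is not of positive type;
\item if $A_Ut\leq0$ and $U$ is of zero type, then $t\in\R\lambda$;
\item if all entries of $A_Ut$ are negative, then $U$ is of negative type.
\end{itemize}

\begin{fact}[{\cite{Vin71}; see also \cite[\S3]{DGKLM25}}]\label{fact:types}
Let $U\subset S$ be irreducible.
\begin{enumerate}[(i)]
\item $U$ is of positive type if and only if it is spherical.
\item If $U$ is of zero type, then $W_U$ is affine and the proper subsets of $U$ are spherical. If $W_U$ is affine and $U$ is of negative type, then $U$ is of type $\tilde A_k$ for some $k\geq1$.
\item Suppose $U$ is of zero type, and let $W_U$ act on $\R^U$ through the coordinates $p_s=\alpha_s(x)$. It preserves the hyperplane $\{\sum\mu_sp_s=-1\}$, and acts on it as a cocompact Euclidean reflection group with fundamental simplex $\{p\leq0\}$.
\end{enumerate}
\end{fact}

In (iii), the elements that act by translations form a subgroup of finite index. We call them the \emph{translations} of $W_U$.

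\subsection{Invariant domains}
The group $\Gamma$ is strongly irreducible exactly when $W$ is irreducible, neither finite nor affine, and $\rk A=d+1$ (see \cite[Thm.~2.18]{Mar17}). We assume this in the rest of the paper. Then $S$ is of negative type, $\Omega_P$ is properly convex, the $v_s$ span $V$, and the $\alpha_s$ span $V^*$. Every Cartan matrix of such a group $W$ is realized, on $V=\R^S/\ker A$. Set
\[ Q=\sum_{s\in S}\R_{\geq0}v_s,\qquad K=\Delta\cap Q,\qquad Z=\bigcap_{\gamma\in\Gamma}\gamma Q. \]

\begin{fact}[{\cite[Prop.~3.1]{Ben00}, \cite[Prop.~4.1 \& Thm.~5.2]{DGKLM25}}]\label{fact:domains}
Every $\Gamma$-invariant properly convex domain is contained in $\Omega_P$ and contains the interior of $\Conv(\Lambda_P)$. The set $\Conv(\Lambda_P)$ is the closure of $\P(\Gamma K)$.
\end{fact}

Exchanging the roles of the $\alpha_s$ and the $v_s$ gives the \emph{dual Coxeter polytope} $P^\vee\subset\P(V^*)$. Its Cartan matrix is the transpose of $A$, and its group is the dual of $\Gamma$. We mark its cones with $\vee$. Since the dual cone of $\Delta$ is $-Q^\vee$, we have
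\begin{equation}\label{eq:dual}
C^*=-Z^\vee.
\end{equation}
Passing to $P^\vee$ preserves (H1) and (H2), and exchanges (H3) and (H3$^*$).

\section{Lemmas}\label{sec:lemmas}

\subsection{Perron--Frobenius forms}
For any irreducible non-spherical $U\subset S$, we set $\delta_U=\sum_{s\in U}\lambda_sv_s$ and $\ell_U=-\sum_{s\in U}\mu_s\alpha_s$. Note that a point of $\Delta$ is killed by $\ell_U$ if and only if it lies in $V^U$. The next lemma isolates the computation in \cite[Lm.~7.3]{FH26}.

\begin{lem}\label{lem:PF}
Let $U\subset S$ be irreducible and non-spherical. Then $\delta_U\in K$, $\ell_U\in C^*$, and $\ell_U(v_r)\geq0$ for all $r\in S$.
\begin{enumerate}[(i)]
\item If $U$ is of zero type, each of the conditions $\ell_U(v_r)=0$ and $\alpha_r(\delta_U)=0$ is equivalent to $r\in U\cup U^\perp$.
\item If $U$ is of negative type, then $\ell_U(v_r)=0$ if and only if $r\in U^\perp$. Moreover $K\cap V_U$ has non-empty interior in $V_U$, and $|\alpha_s|\leq M\ell_U$ on $\Cb$ for all $s\in U$.
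\end{enumerate}
\end{lem}
\begin{proof}
The signs of $\ell_U(v_r)$ and $\alpha_r(\delta_U)$ are given by the eigenvalue when $r\in U$, and by the signs of the entries of $A$ otherwise. By Fact~\ref{fact:vinberg}(ii), a form that is non-negative on $\Delta$ and on the polars belongs to $C^*$. This applies to $\ell_U$.

If $U$ is of negative type, the inequalities $A_U\lambda<0$ and $\mu A_U<0$ are strict, so they survive small changes of $\lambda$ and $\mu$. Hence $K$ contains a neighborhood of $\delta_U$ in $V_U$, and $\ell_U\pm c\alpha_s\in C^*$ for $s\in U$.
\end{proof}

If $T$ is of negative type, we let $\ell_T$ be the sum of the $\ell_U$ over its components. We also fix
\[ \xi=\ell_S\qquad\text{and}\qquad o=\delta_S. \]
By Lemma~\ref{lem:PF}, $\xi$ is positive on $\Cb\smallsetminus\{0\}$ and on the polars, and $o$ is interior to $K$. In particular $\delta_U$ and $\ell_U$ are never zero.

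\subsection{Translations}

\begin{lem}\label{lem:trans}
Let $U$ be irreducible of zero type, and let $\tau=\Id+N$ be a non-trivial translation of $W_U$. Then $N(V)\subset V_U$, and there is $q>0$ such that
\[ \tau^kx=x+kNx+\tfrac{k(k-1)}2\,q\,\ell_U(x)\,\delta_U\qquad(x\in V,\ k\in\Z). \]
If $\ell_U(x)=0$, then $Nx\in\R\delta_U$. Otherwise $Nx\notin V^U$.
\end{lem}
\begin{proof}
We have $N(V)\subset V_U$ because $\tau$ is a product of reflections with polars in $V_U$. By Fact~\ref{fact:types}(iii), $(\alpha_s(Nx))_{s\in U}=\ell_U(x)b$ for a fixed vector $b\neq0$. Since $V_U\cap V^U=\R\delta_U$, the last two claims follow.

Now $\ell_U$ vanishes on $V_U$ and $N\delta_U=0$. So $N^2$ has its image in $\R\delta_U$ and vanishes on $\ker\ell_U$. Thus $N^2=q\,\ell_U\otimes\delta_U$ and $N^3=0$, which gives the formula. Finally $No\neq0$ and $\tau^ko\in C$ for all $k\in\Z$, which forces $q>0$.
\end{proof}

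\subsection{The cone over the convex core}

\begin{lem}\label{lem:Z}
We have $Z\cap\Delta=K$, $Z\subset\Cb$ and $\P(Z)=\Conv(\Lambda_P)$. Moreover, let $B$ be a bounded subset of $\Delta$ or a compact subset of $C$. If $x_n\in\Gamma B$ tends to infinity, then every limit of $x_n/\|x_n\|$ lies in $Z$.
\end{lem}
\begin{proof}
Fact~\ref{fact:vinberg}(ii) gives $K\subset Z$, hence $Z\cap\Delta=K$. The interior of $Z$ defines an invariant properly convex domain and contains $o$. By Fact~\ref{fact:domains} it lies in $C$, hence in $\Gamma K$. So $Z$ is the closure of $\Gamma K$, and the first sentence follows.

For the second, local finiteness reduces us to the case $B\subset\Delta$. Then $\Gamma B\subset B+Q$, so the limits lie in $Q$. They form a $\Gamma$-invariant cone, so they lie in $Z$.
\end{proof}

In particular, the volume of the convex core equals that of $\P(K)\cap\Omega_P$.

\section{Finite volume convex cores}\label{sec:volume}

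A \emph{splitting pair} is a pair $(T,T')$ of orthogonal subsets of negative type such that $V^T=V_{T'}$. We prove the following form of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:volume}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\P(K)\cap\Omega_P$ has finite volume in $\Omega_P$;
\item there is no splitting pair;
\item every face $F\neq\{0\},K$ of the polyhedral cone $K$ satisfies one of:
\begin{enumerate}[(a)]
\item for $z$ in the relative interior of $F$, the set $I(z)$ is not contained in $\Span F$;
\item there is an irreducible subset $U$ of zero type with $\delta_U\in F\subset V^U$.
\end{enumerate}
\end{enumerate}
\end{thm}

Here faces are closed, and $I(z)$ is defined for $z\in\Cb$ by the same formula as before.

\subsection{Splitting pairs give infinite volume}
This is the dilation argument of \cite[Lm.~5.1 \& Cor.~5.2]{FH26}, applied to $K$ instead of $\Delta$.

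\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Let $(T,T')$ be a splitting pair, let $E=V^T=V_{T'}$, and let $k$ be the codimension of $E$. If $y\in I(x)$, then $0\leq\ell_T(x\pm y)\leq2\ell_T(x)$. By Lemma~\ref{lem:PF}(ii), this gives $|\alpha_s(y)|\lesssim\ell_T(x)$ for $s\in T$. Hence $\Leb I(x)\lesssim\ell_T(x)^k$ for $x\in\Omega_P$.

By the same lemma, $K\cap E$ has non-empty interior in $E$. Choose a complement $E'\subset\ker\xi$ of $E$. Near a relative interior point of $K\cap E$ there are interior points of $K$. So we can find non-empty bounded open sets $O\subset E\cap\{\xi=1\}$ and $O'\subset E'$ such that $O\subset K$ and $O+O'$ is interior to $K$.

For $0<\varepsilon\leq1$, the set $O+\varepsilon O'$ is interior to $K$ by convexity. It has Lebesgue measure $c\varepsilon^k$, and $\ell_T\leq M\varepsilon$ on it. By Lemma~\ref{lem:density}, its volume is bounded below independently of $\varepsilon$. But the sets $\Omega_P\cap\{\ell_T\leq M\varepsilon\}$ decrease to the empty set as $\varepsilon\to0$. So the total volume cannot be finite.
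\end{proof}

\subsection{Faces of the fundamental domain}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Let $z$ be in the relative interior of $F$. The forms $\alpha_s$, $s\in S_z$, vanish on $F$. Write $S_z=T\sqcup T^+$, where $T$ is the union of the non-spherical components. Then $F\subset V^T$.

We claim that $z+y\in\Cb$ for every small $y\in V^T$. The finite group $W_{T^+}$ fixes $z$ and preserves $V^T$. Choose $\tau\in W_{T^+}$ minimizing $\xi(\tau y)$, so that $\alpha_s(\tau y)\leq0$ for $s\in T^+$. The forms $\alpha_s$ with $s\in T$ vanish at $z+\tau y$, and those with $s\notin S_z$ remain negative there. Hence $\tau(z+y)\in\Delta$, as claimed. So (a) holds unless $\Span F=V^T$.

Suppose $\Span F=V^T$. Then $F=K\cap V^T$, and $T\neq\varnothing$ because $F\neq K$. If $T$ has a component $U$ of zero type, then $\delta_U\in K\cap V^T$ and (b) holds.

There remains the case where $T$ is of negative type, which we now exclude. Let $T'$ be the set of $r\in S$ such that $v_r$ has a positive coefficient in some expression of some point of $F$ as a non-negative combination of polars. Since $\ell_T$ vanishes on $F$, Lemma~\ref{lem:PF}(ii) gives $T'\subset T^\perp$. Hence
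\[ V^T=\Span F\subset V_{T'}\subset V^T. \]
By averaging, some relative interior point of $F$ can be written $z'=\sum_{r\in T'}t_rv_r$ with all $t_r>0$. For $r\in T'$, we have $v_r\in\Span F$ and $\alpha_r(v_r)=2$. So $\alpha_r$ does not vanish identically on $F$, and therefore $\alpha_r(z')<0$. Thus all entries of $A_{T'}t$ are negative, and $T'$ is of negative type. This makes $(T,T')$ a splitting pair, a contradiction.
\end{proof}

\subsection{Integration along flags}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
We subdivide the polytope $K\cap\{\xi=1\}$ barycentrically, and show that each simplex has finite volume. A simplex corresponds to a flag of faces $F_0\subset\dots\subset F_d=K$ with $\dim F_j=j+1$. Its vertices $b_j$ lie in the relative interiors of the $F_j$ and form a basis of $V$. For an interior point $x=\sum c_jb_j$ of the simplex, set $\varepsilon_j=c_j+\dots+c_d$, so that
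\[ 1=\varepsilon_0>\varepsilon_1>\dots>\varepsilon_d>0. \]
The numbers $\varepsilon_1,\dots,\varepsilon_d$ are affine coordinates on the simplex. For $j\leq k$ we have $b_j\preceq Mb_k$, because $b_j\in F_k$. Hence
\begin{equation}\label{eq:flag}
\varepsilon_jb_j\preceq Mx\qquad(0\leq j\leq d).
\end{equation}
So $I(x)$ contains the vectors $\pm c\varepsilon_jb_j$, and $\Leb I(x)\gtrsim\Pi$, where $\Pi=\varepsilon_1\cdots\varepsilon_d$. We claim that for every $i\in\{1,\dots,d\}$,
\begin{equation}\label{eq:gain}
\Leb I(x)\gtrsim\Pi\cdot(\varepsilon_{i-1}/\varepsilon_i)^{1/2}.
\end{equation}

Suppose first that $F_{i-1}$ satisfies (a). Pick $y\in I(b_{i-1})\smallsetminus\Span F_{i-1}$. It has a non-zero coordinate on some $b_n$ with $n\geq i$. By \eqref{eq:flag}, $c\varepsilon_{i-1}y\in I(x)$. Using this vector in place of $c\varepsilon_nb_n$, we get
\[ \Leb I(x)\gtrsim\Pi\,\varepsilon_{i-1}/\varepsilon_n\geq\Pi\,\varepsilon_{i-1}/\varepsilon_i, \]
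which implies \eqref{eq:gain}.

Suppose now that $F_{i-1}$ satisfies (b) for the subset $U$. Let $m$ be the least index with $\ell_U(b_m)>0$. It exists because $b_d$ is interior to $K$, and $m\geq i$. For $j<m$ we have $b_j\in V^U$. Fix a non-trivial translation $\Id+N$ of $W_U$ and let $y=Nb_m$. By Lemma~\ref{lem:trans}, $y\notin V^U$, so $y$ has a non-zero coordinate on some $b_n$ with $n\geq m$. Since $\delta_U\in\Cb$, the same lemma gives
\[ b_m+Mk^2\delta_U\pm ky\in\Cb\qquad\text{for all integers }k\geq1. \]
Take $k=\lfloor(\varepsilon_{i-1}/\varepsilon_m)^{1/2}\rfloor$. As $\delta_U\in F_{i-1}$, we have $\delta_U\preceq Mb_{i-1}$. By \eqref{eq:flag}, both $\varepsilon_mb_m$ and $\varepsilon_mk^2\delta_U$ are then $\preceq Mx$. Hence $c\varepsilon_mky\in I(x)$. Using this vector in place of $c\varepsilon_nb_n$, we get
\[ \Leb I(x)\gtrsim\Pi\,k\,\varepsilon_m/\varepsilon_n\geq\Pi\,k\geq\tfrac12\Pi\,(\varepsilon_{i-1}/\varepsilon_i)^{1/2}. \]
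This proves the claim.

The geometric mean of the $d$ inequalities \eqref{eq:gain} is $\Leb I(x)\gtrsim\Pi\,\varepsilon_d^{-1/(2d)}$. By Lemma~\ref{lem:density}, the volume of the simplex is at most a constant times
\[ \int_{1>\varepsilon_1>\dots>\varepsilon_d>0}\varepsilon_d^{1/(2d)}\,\frac{d\varepsilon_1}{\varepsilon_1}\cdots\frac{d\varepsilon_d}{\varepsilon_d}=(2d)^d.\qedhere \]
\end{proof}

\section{Regular invariant domains}\label{sec:regular}

The set that governs Theorem~\ref{thm:B} is the ideal boundary $\P(Z\cap\partial C)$ of the convex hull of the limit set.

\begin{thm}\label{thm:segment}
The set $\P(Z\cap\partial C)$ contains no non-trivial segment if and only if \textup{(H1)}, \textup{(H2)} and \textup{(H3)} hold.
\end{thm}

\subsection{Producing segments}

\begin{proof}[Proof of necessity]
Let $U,U'$ be irreducible, non-spherical and orthogonal. By Fact~\ref{fact:vinberg}(i), $K\cap V^{U'}\subset\partial C$. If $U$ is of negative type, then $K\cap V^{U'}$ contains an open subset of $V_U$ by Lemma~\ref{lem:PF}(ii). As $\dim V_U\geq2$, this gives a segment. If $U$ and $U'$ are of zero type, then $K\cap V^{U'}$ contains $\delta_U$ and $\delta_{U'}$, which give a segment unless they are proportional. So (H2) and (H3) are necessary.

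Now let $U$ be of negative type and of type $\tilde A_k$, with $k\geq2$. After rescaling the pairs $(\alpha_s,v_s)$, the non-zero off-diagonal entries of $A_U$ are $-1$, except for one pair $-a,-a^{-1}$ with $a>1$. Then $\det A_U=2-a-a^{-1}\neq0$, so $V=V_U\oplus V^U$. The space $V_U$ has a basis $e_0,\dots,e_k$ in which the generators are the transpositions of $e_{i-1}$ and $e_i$, and the reflection exchanging $e_k$ and $ae_0$. So $W_U$ acts trivially on $V^U$, and contains every $\mathrm{diag}(a^{n_0},\dots,a^{n_k})$ with $n_i\in\Z$ and $\sum n_i=0$.

It follows that $[e_0]$ and $[e_1]$ are attracting fixed points of proximal elements, so a segment of $\P(Z)$ joins them. The element $\mathrm{diag}(a,a,a^{-2},1,\dots,1)$ has infinite order and fixes this segment pointwise. Hence the segment misses $\Omega_P$, and (H1) is necessary.
\end{proof}

\subsection{Cusps}
Until the end of the proof of Theorem~\ref{thm:segment}, we assume (H1), (H2) and (H3).

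For $U$ irreducible of zero type, write $\hat U=U\cup U^\perp$. By Lemma~\ref{lem:PF}(i), the group $W_{\hat U}$ fixes $\delta_U$ and $\ell_U$. Every non-spherical component $U'$ of $\hat U$ is of zero type, with $\delta_{U'}$ a positive multiple of $\delta_U$. By Lemma~\ref{lem:PF}(i) again, $\hat U'=\hat U$. A \emph{cusp vector} is a positive multiple of some $\gamma\delta_U$ with $\gamma\in\Gamma$.

\begin{lem}\label{lem:cusp}
\begin{enumerate}[(i)]
\item If $U$ is irreducible and non-spherical, and $z\in K\cap V^U$ is non-zero, then $U$ is of zero type and $z\in\R\delta_U$. In particular $\P(K\cap\partial C)$ is finite.
\item Let $U$ be irreducible of zero type and $y\in Z\smallsetminus\R\delta_U$. Then $\ell_U(y)>0$, and there is $\tau\in W_{\hat U}$ with $\alpha_s(\tau y)\leq0$ for all $s\in\hat U$.
\item If a non-zero $\eta\in C^*$ kills a cusp vector $\delta$, then $Z\cap\ker\eta\subset\R\delta$.
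\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $z=\sum t_sv_s$ with $t\geq0$, and let $J$ be a component of the support of $t$. Since $A_Jt_J\leq0$, the set $J$ is non-spherical. Since $\ell_U(z)=0$, Lemma~\ref{lem:PF} shows that either $J\subset U^\perp$, or $U$ is of zero type and $J\subset U$. In the latter case $J=U$. By (H2), both $U$ and $J$ are of zero type in all cases. Hence $\sum_{s\in J}t_sv_s\in\R\delta_J$, and $\R\delta_J=\R\delta_U$ by (H3).

(ii) Suppose $y\in Z$ and $\ell_U(y)=0$. Since $y\in Q$, it is a non-negative combination of the $v_s$ with $s\in\hat U$. So $\ell_{U'}(y)=0$ for each non-spherical component $U'$ of $\hat U$. By Lemma~\ref{lem:trans}, a translation $\Id+N$ of $W_{U'}$ has powers sending $y$ to $y+kNy$, $k\in\Z$. As $Z$ contains no line, $Ny=0$. Hence the orbit $W_{\hat U}y$ is finite.

Let $y'$ minimize $\xi$ on this orbit. Then $\alpha_s(y')\leq0$ for $s\in\hat U$. The same holds for $s\notin\hat U$, because $y'$ is also a non-negative combination of the polars of $\hat U$. Thus $y'\in K\cap V^U$, and (i) gives $y=y'\in\R\delta_U$.

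So if $y\notin\R\delta_U$, then $\ell_{U'}(y)>0$ for every non-spherical component $U'$ of $\hat U$. We obtain $\tau$ one component at a time, using Fact~\ref{fact:types}(iii) for the non-spherical ones.

(iii) We may assume $\delta=\delta_U$. Let $y\in Z\smallsetminus\R\delta$, and let $\tau$ be given by (ii). For $t$ large, $x=\tau y+t\delta$ lies in $\Delta$, and $S_x\subset\hat U$. The set $S_x$ contains no non-spherical component $U'$ of $\hat U$, as $\ell_{U'}(x)>0$. So $S_x$ is spherical, and $y+t\delta=\tau^{-1}x\in C$. Hence $\eta(y)>0$.
\end{proof}

\begin{defn}
A non-zero vector $y\in Z\cap\partial C$ is \emph{conical} if there are $t_n\to+\infty$ and $\gamma_n\in\Gamma$ such that $\gamma_n^{-1}[o+t_ny]$ stays in a compact subset of $\Omega_P$.
\end{defn}

\begin{lem}\label{lem:conical}
Every non-zero $y\in Z\cap\partial C$ is conical or is a cusp vector.
\end{lem}
\begin{proof}
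Write $o+ty=\gamma_tz_t$ with $z_t\in K\cap C$. The point $z_t$ depends continuously on $t\geq0$. If $y$ is not conical, then $[z_t]$ accumulates only on the finite set $\P(K\cap\partial C)$ as $t\to\infty$. So it converges to some $[\delta_U]$.

For $t$ large we thus have $S_{z_t}\subset\hat U$. The coset $\gamma_tW_{\hat U}$ is then well defined and locally constant in $t$, hence equal to a fixed coset $\gamma W_{\hat U}$. The vector $x_t=\gamma^{-1}(o+ty)$ lies in $W_{\hat U}z_t$. So $\ell_U(x_t)=\ell_U(z_t)$, and $\xi(x_t)\geq\xi(z_t)$ by Fact~\ref{fact:vinberg}(ii). Therefore
\[ \frac{\ell_U(\gamma^{-1}y)}{\xi(\gamma^{-1}y)}=\lim_{t\to\infty}\frac{\ell_U(x_t)}{\xi(x_t)}\leq\lim_{t\to\infty}\frac{\ell_U(z_t)}{\xi(z_t)}=0. \]
By Lemma~\ref{lem:cusp}(ii), $\gamma^{-1}y\in\R\delta_U$.
\end{proof}

\subsection{Stabilizers of supporting forms}
We use the following criterion, which contains Moussong's theorem as the case $\mathcal T=\varnothing$.

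\begin{fact}[{\cite{Cap09}}]\label{fact:caprace}
Let $\mathcal T$ be a collection of subsets of $S$ such that:
\begin{enumerate}[(1)]
\item every irreducible affine subset of cardinality at least $3$, and every union of two orthogonal irreducible non-spherical subsets, is contained in a member of $\mathcal T$;
\item two distinct members of $\mathcal T$ have spherical intersection;
\item if $J\subset T\in\mathcal T$ and $J$ is irreducible and non-spherical, then $J^\perp\subset T$.
\end{enumerate}
Then $W$ is hyperbolic relative to the subgroups $W_T$, $T\in\mathcal T$.
\end{fact}

Take for $\mathcal T$ the collection of the sets $\hat U$. Condition (1) follows from (H1), (H2) and Fact~\ref{fact:types}(ii). An irreducible non-spherical subset $J$ of $\hat U$ is a component of $\hat U$, so $\hat J=\hat U$. This gives (2) and (3). By \cite[Thm.~4.3]{Osi06}, an element of infinite order of $W$ that is not conjugate into any $W_{\hat U}$ therefore has a virtually cyclic centralizer.

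\begin{lem}\label{lem:stab}
If $\eta\in C^*$ kills no cusp vector, and $\eta\neq0$, then its stabilizer in $\Gamma$ is finite.
\end{lem}
\begin{proof}
Otherwise, since $\Gamma$ is virtually torsion-free, $\eta\circ g=\eta$ for some $g$ of infinite order.

Suppose $g$ is conjugate into some $W_{\hat U}$; we may assume that it lies there. Some power $\tau$ of $g$ is a product of translations of the non-spherical components of $\hat U$, not all trivial. The displacements due to orthogonal components add up. So by Lemma~\ref{lem:trans}, $\tau^ko/k^2$ converges to a positive multiple of $\delta_U$. As $\eta(\tau^ko)$ is constant, $\eta(\delta_U)=0$, a contradiction.

Hence $\langle g\rangle$ has finite index in the centralizer of $g$. By \eqref{eq:norm} the vectors $g^ko\in Z$ tend to infinity, while $\eta(g^ko)$ is constant. So the $g$-invariant closed convex cone $Z\cap\ker\eta$ is non-zero. By Brouwer's theorem it contains an eigenvector $y$ of $g$, with positive eigenvalue. By Lemma~\ref{lem:conical}, $y$ is conical. Let $x_n=o+t_ny$ and $\gamma_n$ be as in the definition.

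We have $M^{-1}x_n\preceq gx_n\preceq Mx_n$, so $g$ moves $[x_n]$ by a bounded distance. By proper discontinuity, $\gamma_n^{-1}g\gamma_n$ takes finitely many values. After extraction, the $\gamma_n$ lie in one coset of the centralizer of $g$, and then $\gamma_n=g^{k_n}\gamma$ for a fixed $\gamma$. Thus $[g^{-k_n}x_n]$ stays in a compact subset of $\Omega_P$.

Since $\eta(g^{-k_n}x_n)=\eta(o)$, the vectors $g^{-k_n}x_n$ are bounded. So are the vectors $g^{-k_n}o\preceq g^{-k_n}x_n$. By \eqref{eq:norm} and discreteness, $k_n$ is bounded. But then $x_n$ is bounded, contradicting $t_n\to\infty$.
\end{proof}

\subsection{Excluding segments}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:segment}]
Suppose that $\P(Z\cap\partial C)$ contains a non-trivial segment. There are only countably many cusp directions, so by Lemma~\ref{lem:conical} some interior point $[y]$ of the segment is conical. Extend the segment as far as possible in $\overline{\Omega_P}$. This writes $y=y_1+y_2$ with $y_1,y_2\in\Cb$ and
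\begin{equation}\label{eq:maximal}
y_1-\varepsilon y_2\notin\Cb,\qquad y_2-\varepsilon y_1\notin\Cb\qquad\text{for all }\varepsilon>0.
\end{equation}
Choose $t_n\to\infty$, $\gamma_n\in\Gamma$ and $a_n>0$ such that $a_n\gamma_n^{-1}(o+t_ny)$ converges to a point $z\in C$. Note that $\|\gamma_n\|\to\infty$.

\smallskip\noindent\emph{Step 1: $y_1,y_2\in Z$.}
Let $y'$ be a combination of $y_1$ and $y_2$ with positive coefficients. Then $M^{-1}y\preceq y'\preceq My$, so the vectors $z_n=a_n\gamma_n^{-1}(o+t_ny')$ stay in a compact subset of $C$. By \eqref{eq:norm}, $\gamma_nz_n$ tends to infinity, and its direction tends to that of $y'$. Lemma~\ref{lem:Z} gives $y'\in Z$. We conclude because $Z$ is closed.

\smallskip\noindent\emph{Step 2: a triangle.}
The vectors $a_n\gamma_n^{-1}o$, $a_nt_n\gamma_n^{-1}y_1$ and $a_nt_n\gamma_n^{-1}y_2$ lie in $Z$ and have a bounded sum. After extraction they converge to $p_0,p_1,p_2\in Z$, with $p_0+p_1+p_2=z\in C$.

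We have $p_1+p_2\in\partial C$, since $y\in\partial C$. If $p_0+p_1$ were in $C$, then so would be $p_0+p_1-\varepsilon p_2$ for some $\varepsilon>0$. This would give $o/t_n+y_1-\varepsilon y_2\in C$ for large $n$, contradicting \eqref{eq:maximal} in the limit. So $p_0+p_1\in\partial C$, and likewise $p_0+p_2\in\partial C$.

For each pair $i\neq j$, choose a non-zero $\eta_{ij}\in C^*$ that kills $p_i$ and $p_j$. It is positive on the third vector, so $p_0,p_1,p_2$ are linearly independent. By Lemma~\ref{lem:cusp}(iii), $\eta_{ij}$ kills no cusp vector. By Lemma~\ref{lem:stab}, its stabilizer is finite.

\smallskip\noindent\emph{Step 3: counting walls.}
Let $\sigma=\Id-\beta\otimes v$ be a conjugate in $\Gamma$ of some $\sigma_s$, and suppose that $\beta(p_i)>0>\beta(p_j)$. Then
\[ 0\leq\eta_{ij}(\sigma p_i)=-\beta(p_i)\,\eta_{ij}(v),\qquad 0\leq\eta_{ij}(\sigma p_j)=-\beta(p_j)\,\eta_{ij}(v). \]
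So $\eta_{ij}(v)=0$, and $\sigma$ fixes $\eta_{ij}$. Hence only finitely many of these reflections have a form $\beta$ that changes sign on the relatively open cone $\Theta=\sum_i\R_{>0}p_i\subset C$.

Their hyperplanes cut $\Theta$ into finitely many relatively open convex pieces. On each piece, every form $\alpha_s\circ\gamma^{-1}$ is identically zero or has a constant strict sign. So each piece lies in a single translate $\gamma\Delta$, hence in $\gamma K$. The closure of $\Theta$ is therefore covered by finitely many translates of $K$. Its relative boundary lies in $\partial C$ and contains infinitely many rays. This contradicts Lemma~\ref{lem:cusp}(i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We no longer assume any of the four conditions. A single domain serves for the three parts of the theorem.

\begin{prop}\label{prop:domain}
There is a $\Gamma$-invariant open convex cone $C'$ with $Z\cap C\subset C'\subset C$, such that the domain $\Omega'=\P(C')$ has the following properties:
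\begin{enumerate}[(i)]
\item $\partial\Omega'\cap\Omega_P$ is of class $C^1$ and contains no non-trivial segment;
\item $\partial\Omega'\cap\partial\Omega_P=\P(Z\cap\partial C)$;
\item at the points of $\P(Z\cap\partial C)$, the domains $\Omega'$ and $\Omega_P$ have the same supporting hyperplanes.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D_0=\{\eta\in V^*\mid0\leq\eta(v_s)\leq1\ \forall s\}$. This is a compact polytope with non-empty interior, and it generates the dual cone of $Q$. Let $D=\Gamma D_0$, and define
\[ F(x)=\Big(\int_D\min(\eta(x),0)^2\,d\eta\Big)^{1/2}\in[0,+\infty]\qquad(x\in V). \]
The function $F$ is $\Gamma$-invariant, convex, positively homogeneous of degree $1$, and lower semicontinuous by Fatou's lemma. It vanishes exactly on $Z$.

We have $-D_0\subset\Delta^\vee$. By Lemma~\ref{lem:Z} for $P^\vee$ and \eqref{eq:dual}, the limit directions of $D$ at infinity lie in $C^*$, so they are positive on $C$. Hence, for a compact set $B\subset C$, the $\eta\in D$ that are negative somewhere on $B$ form a bounded set. It follows that $F^2$ is finite and of class $C^1$ on $C$. Set
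\[ C'=\{x\in C\mid F(x)<G(x)\}. \]
This is an invariant open convex cone containing $Z\cap C$.

(i) On $\partial C'\cap C$ we have $F=G>0$, so $G-F$ is $C^1$ near this set. Its differential does not vanish there, because $G-F$ is concave and takes positive values. By \eqref{eq:G1} and the convexity of $F$, the sum of two non-proportional points of $\partial C'\cap C$ lies in $C'$.

(ii) If $x\in\partial C$ is a limit of points $x_n\in C'$, then $F(x)\leq\liminf G(x_n)=0$, so $x\in Z$. Conversely, $x\in Z$ is the limit of $x+\varepsilon o\in Z\cap C$.

(iii) Let $\eta$ be positive on $C'$ and kill a non-zero $y\in Z\cap\partial C$. Let $x\in C$. For $t$ large, \eqref{eq:G2} gives $F(x+ty)\leq F(x)<G(x+ty)$. So $\eta(x)=\eta(x+ty)>0$, and $\eta\in C^*$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Fact~\ref{fact:domains} and Lemma~\ref{lem:Z}, the set $\P(Z\cap\partial C)$ lies in the boundary of every invariant properly convex domain. If one of them is strictly convex, Theorem~\ref{thm:segment} gives (H1), (H2) and (H3). If one of them is of class $C^1$, its dual is strictly convex and invariant under the group of $P^\vee$. This gives (H1), (H2) and (H3$^*$).

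For the converse, let $\Omega'$ be given by Proposition~\ref{prop:domain}. A segment of $\partial\Omega'$ either lies in $\partial\Omega_P$ or has its interior in $\Omega_P$. So under (H1), (H2) and (H3), Theorem~\ref{thm:segment} and parts (i) and (ii) of the proposition show that $\Omega'$ is strictly convex.

Assume now (H1), (H2) and (H3$^*$), and let $y\in Z\cap\partial C$ be non-zero. As a linear form on $V^*$, $y$ is non-positive on $\Gamma\Delta^\vee$, hence negative on $C^\vee$. By \eqref{eq:dual}, the convex cone $\{\eta\in C^*\mid\eta(y)=0\}$ is therefore contained in $-(Z^\vee\cap\partial C^\vee)$. It is a ray, by Theorem~\ref{thm:segment} applied to $P^\vee$. The three parts of the proposition now show that $\Omega'$ is of class $C^1$.

Under all four conditions, $\Omega'$ has both properties.
\end{proof}

\section{Consequences and examples}\label{sec:conseq}

\subsection{Relatively Anosov reflection groups}
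Recall from \cite{ZZ24} that $\Gamma$ is \emph{relatively $P_1$-Anosov} if it is relatively hyperbolic (possibly with no peripheral subgroup) and there is a continuous equivariant map $p\mapsto(L_p\subset H_p)$ from its Bowditch boundary to the flags made of a line and a hyperplane, with two properties. First, $L_p\not\subset H_{p'}$ for $p\neq p'$. Second, if $\gamma_n\to p$ and $\gamma_n^{-1}\to p'$, then every limit of $\gamma_n/\|\gamma_n\|$ has image $L_p$ and kernel $H_{p'}$.

\begin{fact}[{\cite{ZZ24}}]\label{fact:ZZ}
Let a discrete group preserve a strictly convex domain of class $C^1$. If every point of its limit set is conical or bounded parabolic, then it is $P_1$-Anosov relative to its maximal parabolic subgroups.
\end{fact}

\begin{cor}\label{cor:anosov}
The group $\Gamma$ is relatively $P_1$-Anosov if and only if \textup{(H1)}, \textup{(H2)}, \textup{(H3)} and \textup{(H3$^*$)} hold.
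\end{cor}
\begin{proof}
Assume the four conditions. The limit set $\Lambda$ of $\Gamma$ in $\partial\Omega'$ lies in $\P(Z\cap\partial C)$ by Lemma~\ref{lem:Z}. Conical vectors give conical limit points of $\Omega'$, since $Z\cap C\subset C'$. By Lemma~\ref{lem:conical}, it remains to consider the points $[\delta_U]$.

The stabilizer of $[\delta_U]$ is $W_{\hat U}$, which is infinite and virtually unipotent. Let $X$ be the set of $[y]\in\Lambda$, with $y\in Z$, such that $\alpha_s(y)\leq0$ for all $s\in\hat U$. Its $W_{\hat U}$-translates cover $\Lambda$, by Lemma~\ref{lem:cusp}(ii). The points of $X$ near $[\delta_U]$ lie in the finite set $\P(K\cap\partial C)$, so $X\smallsetminus\{[\delta_U]\}$ is compact. Hence $[\delta_U]$ is bounded parabolic, and Fact~\ref{fact:ZZ} applies.

Conversely, let $\Gamma$ be relatively $P_1$-Anosov. A subgroup isomorphic to $\Z^2$ fixes a parabolic point $p$. So the normalized powers of its non-trivial elements accumulate only on maps with image $L_p$ and kernel $H_p\supset L_p$. In particular none of its elements is proximal. This gives (H1), by the diagonal elements found in the proof of Theorem~\ref{thm:segment}. It also gives (H2), because $W_U$ contains a proximal element when $U$ is of negative type \cite[Cor.~3.25]{DGKLM25}. Finally, let $U,U'$ be orthogonal, irreducible and of zero type. Non-trivial translations of $W_U$ and $W_{U'}$ generate a copy of $\Z^2$. By Lemma~\ref{lem:trans}, $\ell_U\otimes\delta_U$ and $\ell_{U'}\otimes\delta_{U'}$ have the same image and the same kernel, which is (H3) and (H3$^*$).
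\end{proof}

\subsection{Regularity of the Vinberg domain}
A Coxeter polytope is \emph{quasiperfect} if its vertices are all elliptic or parabolic; it is then $2$-perfect. By \cite[Thm.~6.1]{FH26}, this holds if and only if no non-zero $z\in\Delta$ has $S_z$ of negative type. In that case $\Omega_P$ is the only invariant properly convex domain \cite[Thm.~1.3]{FH26}, and it is strictly convex if and only if it is of class $C^1$ \cite[Thm.~E]{Mar17}.

\begin{cor}\label{cor:vinberg}
The following are equivalent: $\Omega_P$ is strictly convex; $\Omega_P$ is of class $C^1$; $P$ is quasiperfect and satisfies \textup{(H1)}.
\end{cor}
\begin{proof}
Suppose $P$ is not quasiperfect, and let $z\in\Delta\smallsetminus\{0\}$ with $T=S_z$ of negative type. By Lemma~\ref{lem:PF}(ii), the forms $\ell_T\pm c\alpha_s$, $s\in T$, lie in $C^*$ and kill $z$. They are not all proportional, so $\Omega_P$ is not of class $C^1$.

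Take distinct $\tau_n\in W_T$ such that $\tau_n/\|\tau_n\|\to X$ and $\tau_n^{-1}/\|\tau_n^{-1}\|\to X'$. Then $X'X=0$ and $X'z=0$. The vector $y=Xo\in\Cb$ is a non-zero non-negative combination of the polars of $T$, so $\ell_T(y)>0=\ell_T(z)$. The non-zero form $\xi\circ X'\in C^*$ kills both $y$ and $z$. So $\Omega_P$ is not strictly convex.

If $P$ is quasiperfect, then (H2) and (H3) hold, since their failure produces a segment in $\P(K\cap\partial C)\subset P\cap\partial\Omega_P$. We conclude by Theorem~\ref{thm:B}(i) and the results just recalled.
\end{proof}

\subsection{Two examples}

\begin{ex}\label{ex:volume}
Let $A$ be a tridiagonal Cartan matrix of size $6$ whose products $A_{i,i+1}A_{i+1,i}$ are $5,1,p,1,5$, with $p\geq4$. The Coxeter group does not depend on $p$. The leading principal minors are
\[ 2,\quad-1,\quad-4,\quad p-8,\quad2p-12,\quad16-p. \]
If $p\neq16$, then $P$ is a $5$-simplex, so $\Gamma_P$ is geometrically finite, although it contains the product of $\Z$ with a non-abelian free group.

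If $p=16$, then $\rk A=5$. The subsets $T=\{1,2,3\}$ and $T'=\{5,6\}$ are orthogonal and of negative type, and $A_T$ and $A_{T'}$ are invertible. So $V^T$ and $V_{T'}$ both have dimension $2$, and $(T,T')$ is a splitting pair. This gives a strongly irreducible reflection group of $\P(\R^5)$ whose convex core has infinite volume.
\end{ex}

\begin{ex}\label{ex:regular}
Let
\[ A=\begin{pmatrix}2&-2&0&0&-4&-3\\-2&2&0&0&-3&-3\\0&0&2&-2&-3&-3\\0&0&-2&2&-3&-3\\-3&-3&-3&-3&2&-3\\-3&-3&-3&-3&-3&2\end{pmatrix},\qquad V=\R^6/\ker A. \]
The Coxeter group is right-angled, so (H1) holds. The only orthogonal pair of irreducible non-spherical subsets is $\{1,2\},\{3,4\}$, and both are of zero type.

The sum of the first two columns equals the sum of the next two, so (H3) holds. The corresponding sums of rows are $(0,0,0,0,-7,-6)$ and $(0,0,0,0,-6,-6)$, so (H3$^*$) fails. Hence $\Gamma_P$ is geometrically finite and preserves a strictly convex domain, but it preserves no properly convex domain of class $C^1$. The transposed matrix has the opposite behavior.
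\end{ex}

\end{document}
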